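# Generic Regularity without Nowhere Equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how smooth the distribution of a best-response correspondence is for generic smooth payoffs on the Lebesgue cube $[0,1]^n$, with no concavity assumption. If payoffs depend on $m$ parameters, the generic order of smoothness is $n/k$ up to absolute constants, where $k$ is the least positive integer with $\binom{n+k}{k}\ge m$. It is exactly $n/2$ when $m=1$. With $\ell$ goods and nonconvex preferences, the number of taste parameters that is necessary and sufficient for generically differentiable mean demand is of order $\log\ell$. As an application, we show that an open dense set of smooth large games on the Lebesgue interval have a finite odd number of equilibria, all of them pure.

## 1 Introduction

Aggregate behavior in a large game or economy is described by the distribution of a best-response correspondence. On the Lebesgue interval, the set of distributions of a correspondence need not be convex or closed, and large games need not have pure equilibria [18]. Sun [20] recovered the regularity properties on Loeb spaces, and Keisler and Sun [14] characterized them by saturation. He, Sun and Sun [12] and He and Sun [11] showed that the exact requirement is nowhere equivalence: the agents' characteristics must not identify them within any nonnegligible group. A recent counterpart for economies with externalities is in [13].

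These characterizations ask that a property hold for *all* payoffs. They leave open what happens for *typical* payoffs in the usual model, where an agent is a point in a finite-dimensional space of characteristics and nowhere equivalence fails completely. In that model one wants more than convexity and upper hemicontinuity. Determinacy and comparative statics call for differentiability, and Debreu [6] suggested that dispersed characteristics might supply it even when individual choices jump.

Our first aim is to find how much smoothness aggregation produces. Theorem 1 gives the order of magnitude for every dimension of the type space and every number of parameters, and the exact value for one parameter. The bounds do not depend on the action set.

Our second aim is Debreu's problem for mean demand. Uniqueness and continuity of mean demand were studied through dispersion and transversality in [19], [1] and [8]. Dierker, Dierker and Trockel [9] obtained $C^1$ results for price-dispersed preferences, a special structure in which tastes are spread along the directions in which prices move. Theorem 2 shows that generically no such structure is needed: logarithmically many taste parameters suffice, and this order cannot be lowered.

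Our third aim concerns large games. By [11, Theorem 3], every uncountable compact metric action space carries a game on the Lebesgue interval with no pure equilibrium. Theorem 3 shows that, for smooth payoffs and semialgebraic action spaces, such games are nowhere dense.

The proofs avoid any classification of singularities. We measure the set of agents who are nearly nontransverse to the singularities of the maximum function, and show that all other agents contribute smoothly. Several ideas are borrowed:

- Localization at scale $h^{1/2}$ is the wave packet method [5].
- Covering semialgebraic sets through their projections, and passing to smooth data by local polynomial approximation, are methods of Vitushkin and Yomdin; see [23].
- Lemma 2 was suggested by the inequality between colength and log canonical threshold in [7].
- The counterexamples use the jet counting familiar from oscillatory integrals [2].

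Section 2 fixes notation, and Sections 3–5 state the results. Theorems 1 and 2 are proved in Section 6, and Theorem 3 in Section 7.

## 2 Basics

The agent space is $T=[0,1]^n$, $n\ge1$, with Lebesgue measure $\lambda$. The action set $A\subseteq Q=[0,1]^d$ is compact and semialgebraic, with at least two points. Finite sets, intervals, polytopes and spheres are examples.

Let $\mathcal U=C^\infty(T\times Q)$ and $\mathcal U_K=C^K(T\times Q)$. Spaces of smooth functions carry the topology of uniform convergence of each derivative. For noninteger $s$, $C^s$ denotes the local Hölder class.

For a continuous payoff $u$ on $T\times Q$, put
$$B_u(t)=\operatorname*{argmax}_{a\in A}u(t,a),\qquad V(u)=\int_T\max_{a\in A}u(t,a)\,dt .$$

**Definition 1.** Let $s>0$. A payoff $u\in\mathcal U$ is **$s$-regular** if, for some $K$, the function $V$ is of Fréchet class $C^{1+s}$ on a neighborhood of $u$ in $\mathcal U_K$.

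The $s$-regular payoffs form an open subset of $\mathcal U$. For each measurable selection $f$ of $B_u$, the joint distribution $\lambda(\mathrm{id},f)^{-1}$ is a subgradient of the convex function $V$ at $u$. Where $V$ is differentiable, all selections therefore agree almost everywhere. Thus $B_u$ is almost everywhere single valued, and its joint distribution is
$$\nu_u=DV(u). \tag{1}$$

## 3 Distribution of best-response correspondences

Let $P=[0,1]^m$, $m\ge1$. A **family** is a function $u\in C^\infty(P\times T\times Q)$, written $p\mapsto u_p$.

**Definition 2.** A family is **$s$-smoothing** if $B_{u_p}$ is almost everywhere single valued for every $p\in P$, and $p\mapsto\int\psi\,d\nu_{u_p}$ is $C^s$ for every $\psi\in\mathcal U$. Let $r(n,m)$ be the supremum of those $s$ for which the $s$-smoothing families contain an open dense set.

For such a family the set of distributions of $B_{u_p}$ is a single point, so it is convex and compact, and upper hemicontinuity improves to $C^s$ dependence.

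**Theorem 1.** *Let $k$ be the least positive integer with $\binom{n+k}{k}\ge m$. There is an absolute constant $c>0$ such that the following hold for all $n$, $m$ and $A$.*

**A1.** $\dfrac{n+1-m}{2}\le r(n,m)\le\dfrac n2$. *In particular, $r(n,1)=n/2$.*

**A2.** $c\,\dfrac nk\le r(n,m)\le\dfrac{3n}{2k}$.

*For each upper bound there is a nonempty open set of families that are not $s$-smoothing for any larger $s$.*

For fixed $n$, the generic Hölder exponent is thus of order $m^{-1/n}$. Differentiability survives until $m$ is exponential in $n$. We do not determine the best constants in (A2).

## 4 Mean demand

There are $\ell\ge2$ goods. Fix a smooth wealth function $W\colon T\to(0,\infty)$ and a compact box $P\subset(0,\infty)^\ell$ of prices with nonempty interior. Let $X=[0,\bar x]^\ell$ contain all the budget sets $\{x\ge0:p\cdot x\le W(t)\}$.

Given $u\in C^\infty(T\times X)$, agent $t$ maximizes $u(t,\cdot)$ on her budget set. Mean demand is the integral over $T$ of the resulting correspondence.

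**Theorem 2.** *Let $r\ge1$ be an integer.*

**B1.** *Suppose that*
$$n\ge 32r\left\lceil\frac{\log\ell}{\log(16r+1)}\right\rceil\quad\text{or}\quad n\ge\ell+2r .$$
*Then, for an open dense set of $u$, mean demand is a $C^r$ function on all of $P$.*

**B2.** *Suppose that $\binom{n+k-1}{n}<\ell$ for some even integer $k\ge n/r$. Then there is a nonempty open set of strictly monotone $u$ for which mean demand is not a $C^r$ function.*

*In particular, mean demand is generically $C^1$ if $n\ge32\lceil\log_{17}\ell\rceil$, and is not generically $C^1$ if $n\le\log_4\ell$.*

For the last assertion, take the even $k\in\{n,n+1\}$ and use $\binom{2n}{n}<4^n$. Only utilities are perturbed in (B1). Wealth and the distribution of types stay fixed, and prices do not enter utility.

## 5 Large games

Let $\mathcal M(Q)$ be the space of Borel probability measures on $Q$ with the weak topology.

**Definition 3.** A **smooth large game** is a continuous map $G\colon\mathcal M(Q)\to\mathcal U$ for which there is a continuous $G'\colon\mathcal M(Q)\to C^\infty(T\times Q\times Q)$ with
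$$G(\mu_1)-G(\mu_0)=\int_0^1\!\!\int_Q G'\big((1-\theta)\mu_0+\theta\mu_1\big)(\cdot,\cdot,a')\,(\mu_1-\mu_0)(da')\,d\theta. \tag{2}$$
An **equilibrium** is a probability measure $\nu$ on $T\times A$, with marginals $\lambda$ and $\mu$, that is concentrated on the graph of $B_{G(\mu)}$. It is **pure** if $\nu=\lambda(\mathrm{id},f)^{-1}$ for some measurable $f$.

The normalization $G'(\mu)(t,a,0)=0$ makes $G'$ unique. We give games the topology of uniform convergence of $G$, $G'$ and each of their derivatives in $(t,a,a')$. Payoffs may depend on the whole action distribution.

Smoothness alone does not give a pure equilibrium. Take $T=A=[0,1]$, let $\mu^\circ$ be the distribution of $(1\pm\sqrt t)/2$ with an independent fair sign, and put
$$G(\mu)(t,a)=-\big((2a-1)^2-t\big)^2-\int e^{aa'}(\mu-\mu^\circ)(da').$$
Comparing an equilibrium $\nu$ with the fair randomization gives
$$\int\big((2a-1)^2-t\big)^2d\nu+\sum_{i\ge0}\frac1{i!}\Big(\int a^i\,d(\mu-\mu^\circ)\Big)^2\le0 .$$
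Hence $\mu=\mu^\circ$ and $t=(2a-1)^2$ almost surely, so $\nu$ is that randomization.

**Theorem 3.** *For every $n\ge1$ and every $A$, there is an open dense set of smooth large games on which:*

1. *the number of equilibria is finite, odd and locally constant;*
2. *in every equilibrium almost every agent has a unique best response, so every equilibrium is pure.*

For these games, enriching the agent space changes nothing. On any probability space with a measure-preserving type map to $T$, the Nash equilibria are the pure equilibria above composed with the type map.

Theorem 3 is an analogue of the oddness theorem for finite games [22]. Blanchet and Carlier [3] obtain purity under a twist condition on payoffs, which is not imposed here. Mas-Colell [16] proved generic determinacy for nonconvex exchange economies described by distributions of characteristics.

## 6 Proofs of Theorems 1 and 2

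We use standard facts of tame geometry [10]. A semialgebraic family has a bounded number of connected components in each member and admits semialgebraic choice functions. A semialgebraic map is smooth outside a set of lower dimension.

*Definable* means definable in the o-minimal structure $\mathbb R_{\mathrm{an},\exp}$. Definable maps do not raise dimension, and $\dim(\overline E\setminus E)<\dim E$ for nonempty definable $E$. We also use two published theorems.

**Integration** (Comte, Lion and Rolin [4]). The volume of the members of a semialgebraic family of bounded sets is a definable function of the parameters. The same is therefore true of integrals of bounded semialgebraic functions over a cube.

**Triangulation** (Pawłucki [17]). Let $F$ be a continuous semialgebraic function on a compact semialgebraic set, and let $R$ be a positive integer. The set has a semialgebraic triangulation whose homeomorphism $\varphi$ is a $C^R$ embedding on each open simplex, and for which $\varphi$ and $F\circ\varphi$ have $C^R$ extensions to a neighborhood of the complex.

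Let $\mathcal P_D$ be the space of polynomials in $(t,a)$ of degree at most $D$ in each variable. All three theorems rest on the following result.

**Proposition 1.** *Let $m\ge0$ be an integer, let $s>0$, and put $j=\lceil n/2\rceil$. Suppose that one of the following holds.*

*(a) $m=0$, or $2s<n+1-m$.*

*(b) For some integer $\kappa\ge1$, we have $32\kappa s<n+1$ and $(j+2)\binom{j+\kappa}{\kappa}>8m$.*

*(c) For some integer $\kappa\ge1$, we have $16\kappa s<1$ and $(\kappa+1)^n\ge3m$.*

*Then, for all sufficiently large $D$, the elements of $\mathcal P_D$ that are not $s$-regular lie in a countable union of definable sets of codimension greater than $m$.*

Below, $|E|$ is Lebesgue measure in the relevant space. Constants in $\lesssim$ and $O(\cdot)$ may depend on fixed data, but not on the scales $h,\delta,\rho,\tau$. Faces of a cube are closed, and include the cube and its vertices. On a vertex, derivatives are zero and measure is counting measure.

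### 6.1 Preliminary lemmas

The first lemma converts an estimate in measure into a locally uniform statement.

**Lemma 1.** *Let $(E_\delta)_{0<\delta<1}$ be a definable family of subsets of a bounded set in $\mathbb R^e$, whose $\delta$-neighborhoods have measure $O(\delta^{m'})$. Let $E_0$ be the set of limits of sequences $g_i\in E_{\delta_i}$ with $\delta_i\to0$. Then $E_0$ is definable and has codimension at least $m'$.*

*Proof.* Definability is clear. Suppose that $E_0\neq\emptyset$, and let $e'=\dim E_0$. Some coordinate projection $\pi$ onto $\mathbb R^{e'}$ maps $E_0$ onto a set containing a ball $U$. The closure of $Y=\{(\pi g,\delta):g\in E_\delta\}$ contains $U\times\{0\}$.

The boundary of $Y$ in $\mathbb R^{e'}\times(0,1)$ has dimension at most $e'$. Its closure therefore meets $\{\delta=0\}$ in dimension less than $e'$. So some box $U'\times(0,\delta_0)$ with $U'\subseteq U$ misses this boundary. The box meets $Y$, and hence lies in $Y$.

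Thus $\pi(E_\delta)\supseteq U'$ for small $\delta$. The $\delta$-neighborhood of $E_\delta$ then has measure $\gtrsim\delta^{e-e'}$, which gives $e-e'\ge m'$. ∎

**Lemma 2.** *Let $\kappa,e\ge1$ be integers. Suppose that either*

*(i) $1\le j\le e$, $M=\binom{j+\kappa}{\kappa}$ and $\gamma=(e-j+1)/\kappa$; or*

*(ii) $M=(\kappa+1)^e$ and $0<\gamma<1/\kappa$.*

*There is a constant $C_0$ with the following property. Let $Y\subset[0,1]^e$ have fewer than $M$ points, and let $0<\tau<1$. For every $t\in[0,1]^e$ outside a set of measure at most $C_0\tau^\gamma$, there is a polynomial $q$, of degree at most $\kappa$ in each variable and with coefficients bounded by $1$, such that $q|_Y=0$ and $|q(t)|>\tau$.*

*Proof.* Call a polynomial normalized if its largest coefficient has modulus $1$.

In case (ii), a normalized $q$ vanishing on $Y$ exists by linear algebra. For a polynomial $f$ of degree at most $\kappa$ in one variable, factorization and Hölder's inequality give $\int_0^1|f|^{-\gamma}\lesssim\|f\|^{-\gamma}$. Apply this in each variable in turn, retaining each time a normalized coefficient polynomial. We get $\int|q|^{-\gamma}\lesssim1$, and Markov's inequality gives the claim.

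In case (i), we may assume that $\tau$ is small. For each set $I$ of $j$ coordinates, choose a normalized $q_I$ of total degree at most $\kappa$ that depends only on $t_I$ and vanishes on $Y$. At every point of the cube, some derivative of $q_I$ of order at most $\kappa$ has modulus at least a constant $c_0>0$. Put $\xi=2(\tau/c_0)^{1/\kappa}<1$.

Suppose that $|q_I(t)|\le\tau$. Following a chain of derivatives from $q_I$ to the large one, we find $f=\partial^\alpha q_I$ and $i\in I$ such that $t$ belongs to
$$U=\{|f|<\xi\,|\partial_if|\}.$$
On a line parallel to the $i$th axis, every point of $U$ is within $\kappa\xi$ of a complex root of $f$. So $U$ meets each such line in a set of length at most $2\kappa^2\xi$.

Now suppose that $|q_I(t)|\le\tau$ for all $I$. Start with $I_1=\{1,\dots,j\}$ and obtain $i_1$ and $U_1$ as above. Replace $i_1$ by $j+1$ to form $I_2$, and continue. This places $t$ in $U_1\cap\dots\cap U_{e-j+1}$, where $U_l$ does not depend on $t_{i_1},\dots,t_{i_{l-1}}$. Integrating in $t_{i_1},t_{i_2},\dots$, in that order, bounds the measure of this intersection by $O(\xi^{e-j+1})$. The number of possible intersections is bounded. ∎

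Ordinary interpolation can create new maximizers, so we interpolate from below.

**Lemma 3.** *Let $M\ge1$ and let $J\ge2$ be even. There are $K$ and $C$ with the following property. For all $z^1,\dots,z^M\in T\times Q$, not necessarily distinct, and all $w\in\mathcal U_K$, there is $w^\flat\in\mathcal P_{MJ}$ with $\|w^\flat\|\le C\|w\|_{C^K}$ and*
$$0\le w(z)-w^\flat(z)\le C\|w\|_{C^K}\min_l|z-z^l|^J\qquad(z\in T\times Q).$$

*Proof.* Put $q_i(z)=\prod_l(z_i-z_i^l)^J\ge0$. Let $I_i$ be Hermite interpolation in the $i$th variable at the zeros of $q_i$, counted with multiplicity. By Newton's formula, $I_if$ is bounded in terms of $MJ$ derivatives of $f$ in that variable, uniformly in the nodes. Moreover, $|f-I_if|\le q_i\sup|\partial_i^{MJ}f|$.

Put $I=I_1\cdots I_{n+d}$ and $K=(n+d)MJ$. The identity $1-I=\sum_i(1-I_i)I_1\cdots I_{i-1}$ gives $|w-Iw|\le C_1\|w\|_{C^K}\sum_iq_i$. Take $w^\flat=Iw-C_1\|w\|_{C^K}\sum_iq_i$. ∎

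**Lemma 4.** *Let $R\ge2$, $0<\varepsilon<1/2$ and $\delta=h^{1/2-\varepsilon}$. Let $f$ range over a bounded set of real functions in $C^R([0,1]^e)$, and let $|\partial^\alpha\zeta|\lesssim h^{-|\alpha|/2}$ for $|\alpha|<R$. Suppose that $|D(f|_\Theta)(y)|>\delta$ for every face $\Theta$ and every $y\in\Theta$ within $\delta$ of $\operatorname{supp}\zeta$. Then*
$$\int_{[0,1]^e}\exp(\mathrm if/h)\,\zeta=O(h^{\varepsilon(R-1)}).$$

*Proof.* Split $\zeta$ by a smooth partition of unity at scale $h^{1/2}$. For one piece, let $\Theta$ be the intersection of the facets that its support meets, or the whole cube if there are none. Some point of $\Theta$ is within $O(h^{1/2})$ of this support. So, for small $h$, some coordinate $y_l$ tangent to $\Theta$ satisfies $|\partial_lf|\gtrsim\delta$ throughout the support.

The piece vanishes near $y_l=0$ and $y_l=1$. We can therefore integrate by parts $R-1$ times in $y_l$ with no boundary terms. Each integration gains a factor $O\big((h/\delta)(h^{-1/2}+\delta^{-1})\big)=O(h^\varepsilon)$. The supports have bounded total measure. ∎

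The next lemma is the central geometric estimate. Let $\mathcal C$ be a finite set of semialgebraic $C^2$ maps from closed cubes, of any dimensions, to $\mathbb R^N$. Let $Z_e(\delta)$ be the set of $(x,L)\in\mathbb R^N\times\mathbb R^{N\times e}$ for which there are $\varphi\in\mathcal C$, a point $y$ and a unit vector $\omega$ with
$$|\varphi(y)-x|\le\delta,\qquad|D\varphi(y)^{\top}\omega|\le\delta,\qquad|L^{\top}\omega|\le\delta .$$
These are the first-order jets that are nearly nontransverse to a map in $\mathcal C$.

**Lemma 5.** *Let $0<\delta\le\rho\le1$, and let $(x_0,L_0)$ range over a bounded set. The proportion of $\{|x-x_0|\le\rho,\ |L-L_0|\le\rho\}$ that lies in $Z_e(\delta)$ is $O\big((\delta/\rho^2)^{e+1}\big)$.*

The exponent depends neither on $N$ nor on $\mathcal C$. This is why the bounds in Theorem 1 do not depend on $A$.

*Proof.* Fix $\varphi\in\mathcal C$, put $\xi=\delta/\rho$, and let
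$$Y=\Big\{\Big(\frac{\varphi(y)-x_0}{\rho},\,\omega\Big):|\varphi(y)-x_0|\le2\rho,\ |\omega|\le2,\ |D\varphi(y)^\top\omega|\le2\delta\Big\}.$$
These sets form a semialgebraic family of compact subsets of a fixed ball in $\mathbb R^{2N}$. Write $z=(x',\omega)$ for the coordinates.

*Step 1. Each coordinate projection of $Y$ to dimension $N+i$, $i\ge1$, has measure $O(\xi^i)$.*

Choose a witness $(y,\omega)$ for each point of the projection, semialgebraically in that point and in $(x_0,\rho,\delta)$. Off a null set, this gives a smooth graph $\Gamma\subseteq Y$ of dimension $N+i$, on which $y$ is a smooth function. It suffices to bound the volume of $\Gamma$.

Put $\eta=D\varphi(y)^\top\omega/\rho$, so that $|\eta|\le2\xi$. On $\Gamma$ we have $\omega\cdot dx'=\eta\cdot dy$, and hence
$$\Omega:=\sum_ld\omega_l\wedge dx'_l=\sum_ld\eta_l\wedge dy_l. \tag{3}$$

A real subspace of dimension $N+i$ in $\mathbb R^{2N}=\mathbb C^N$ contains a complex subspace of complex dimension $i$. On that subspace, $|\Omega^i|$ is $i!$ times the volume form. Wedge $\Omega^i$ with the unit form dual to its orthogonal complement in the tangent space of $\Gamma$, and expand that form in coordinates. This gives
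$$\operatorname{vol}\Gamma\le\sum_{|I|=N-i}\int_\Gamma|\Omega^i\wedge dz_I| .$$

By (3), the right side is at most a bounded sum of terms $\int_\Gamma|d\eta_{I'}\wedge dy_{I'}\wedge dz_I|$ with $|I'|=i$. The map $(\eta_{I'},y_{I'},z_I)$ takes values in a box of volume $O(\xi^i)$. Its regular points are isolated in their fibers, so each fiber contains a bounded number of them. The area formula proves the claim.

*Step 2. The set $Y$ is covered by $O(\xi^{-N})$ cubes of side $\xi$.*

Take a randomly translated grid of mesh $\xi$. If a grid cube meets $Y$, then a face of least dimension that meets $Y$ contains a whole component of the intersection of $Y$ with the plane of that face. Each plane contributes a bounded number of components.

The expected number of grid planes that fix the coordinates in $I$ and meet $Y$ is $\xi^{-|I|}|\pi_I(Y)|$, where $\pi_I$ is the coordinate projection. This is $O(\xi^{-N})$, trivially if $|I|\le N$ and by Step 1 otherwise.

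*Step 3. Conclusion.*

Among the points of $Y$ that have a witness with $|\omega|=1$ and $|D\varphi(y)^\top\omega|\le\delta$, choose a maximal $\xi$-separated set $\{(x_l',\omega_l)\}$. The points $(x'_l,(1+i\xi)\omega_l)$, for integers $0\le i\le1/\xi$, lie in $Y$ and are $\xi$-separated. By Step 2, there are $O(\xi^{1-N})$ indices $l$.

Every pair $(x,L)$ to be counted for this $\varphi$ satisfies, for some $l$,
$$|(x-x_0)/\rho-x_l'|\le2\xi,\qquad|L^\top\omega_l|\lesssim\xi .$$
For each $l$, these pairs have proportion $O(\xi^N(\xi/\rho)^e)$. The total is $O(\xi(\xi/\rho)^e)$, which is $O((\delta/\rho^2)^{e+1})$. ∎

### 6.2 Two generic properties of polynomial payoffs

Identify the polynomials in $a$ of degree at most $D$ in each variable with $\mathbb R^N$. An element $g\in\mathcal P_D$ is then a polynomial map $T\to\mathbb R^N$. For a face $\Theta$ of $T$ of dimension $e$, put
$$S_\Theta(g,\delta)=\{t\in\Theta:(g(t),D(g|_\Theta)(t))\in Z_e(\delta)\},$$
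and let
$$b(g,\delta)=\sum_\Theta\delta^{\,n-\dim\Theta}\,|S_\Theta(g,\delta)| .$$
The function $b$ is definable by the integration theorem.

**Lemma 6.** *Under the hypotheses of Proposition 1, there are $\sigma>2s$ and $D_0$, depending only on $n,m,s$, with the following property. Fix $D\ge D_0$, any $\mathcal C$, and an open ball $\mathcal B\subset\mathcal P_D$. Every $g_0\in\mathcal B$ outside a definable set of codimension greater than $m$ has a neighborhood $\mathcal N$ and a number $\delta_0>0$ such that*
$$b(g,\delta)\le\delta^\sigma\qquad(g\in\mathcal N,\ 0<\delta<\delta_0).$$

*Proof.* It suffices to find $\sigma_1>2s$ and $m'>m$, depending only on $n,m,s$, such that in every ball of $\mathcal P_D$,
$$|\{g:b(g,\delta)>\delta^{\sigma_1}\}|\lesssim\delta^{m'}. \tag{4}$$
Indeed, take $2s<\sigma<\sigma_1$ and $E_\delta=\{g\in\mathcal B:b(g,\delta)>\delta^\sigma\}$. If $\|g-g'\|\le\delta$, then $S_\Theta(g,\delta)\subseteq S_\Theta(g',C\delta)$. So (4) bounds the measure of the $\delta$-neighborhood of $E_\delta$, and Lemma 1 applies.

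*Case (a).* Fix $t\in\Theta$. Average over translations of $g$ by affine maps, and use Lemma 5 with $\rho=1$. This gives $|\{g:t\in S_\Theta(g,\delta)\}|\lesssim\delta^{e+1}$. Hence
$$\int b(g,\delta)\,dg\lesssim\delta^{n+1}. \tag{5}$$
If $2s<n+1-m$, choose $\sigma_1$ strictly between these two numbers. Markov's inequality gives (4) with $m'=n+1-\sigma_1$.

If $m=0$, note that $b(g,\delta)>0$ implies $b(g,C\delta)\gtrsim\delta^n$. Thus (5) gives (4) with $m'=1$ and any $\sigma_1$.

*Cases (b) and (c).* Let $D_0=2\kappa+1$ and $\tau=\delta^{1/8}$. Fix a face $\Theta$ of dimension $e$, and let $M,\gamma$ be as in Lemma 2. In both cases of that lemma, $\gamma\le e$. Call $(t_1,\dots,t_M)\in\Theta^M$ *independent* if each $t_i$ has a polynomial $q_i$ as in Lemma 2 for $Y=\{t_1,\dots,t_{i-1}\}$.

Fix an independent tuple and a radius $R_0$, and put
$$X_i=\{g:\|g\|\le R_0+M-i,\ \ t_1,\dots,t_i\in S_\Theta(g,\delta)\}.$$
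Let $\rho=c_0\tau^3$, with $c_0$ a small constant. For $|x|,|L|\le\rho$, there is a unique product $g_{x,L}$ of $q_i^2$ with an affine map in the coordinates of $\Theta$ whose jet at $t_i$ is $(x,L)$. Its norm is $O(\rho/\tau^3)$, hence at most $1$. Its jets at $t_1,\dots,t_{i-1}$ vanish.

Thus $g+g_{x,L}\in X_i$ implies $g\in X_{i-1}$. Averaging over $(x,L)$ and applying Lemma 5, we obtain
$$|X_i|\lesssim(\delta/\rho^2)^{e+1}|X_{i-1}|\lesssim\tau^{2e+2}|X_{i-1}| .$$
It follows that $|X_M|\lesssim\tau^{(2e+2)M}$, uniformly in the tuple.

If $|S_\Theta(g,\delta)|>2C_0\tau^\gamma$, then by Lemma 2 and Fubini's theorem, the independent tuples in $S_\Theta(g,\delta)^M$ have measure at least $(C_0\tau^\gamma)^M$. Integrating over $g$ and over the tuples gives
$$\big|\{g:\|g\|\le R_0,\ |S_\Theta(g,\delta)|>2C_0\delta^{\gamma/8}\}\big|\lesssim\tau^{(2e+2-\gamma)M}\le\delta^{(e+2)M/8}. \tag{6}$$

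In case (b), use Lemma 2(i) on the faces with $e\ge j$, and the bound $|S_\Theta|\le1$ on the others. Outside a set of measure $O(\delta^{(j+2)M/8})$, we get
$$b(g,\delta)\lesssim\delta^{(n-j+1)/(8\kappa)}\le\delta^{(n+1)/(16\kappa)} .$$
Since $(j+2)M/8>m$ and $(n+1)/(16\kappa)>2s$, this proves (4).

In case (c), use Lemma 2(ii) on $T$ itself, with $16s<\gamma<1/\kappa$. The proper faces contribute $O(\delta)$. By (6), $b(g,\delta)\lesssim\delta^{\gamma/8}$ outside a set of measure $O(\delta^{3M/8})$. Since $3M/8>m$, this proves (4). ∎

Call $a\in A$ **$\delta$-optimal** for a payoff on $A$ if its value is within $\delta$ of the maximum.

**Lemma 7.** *Let $N_0=n+m+1$. There is $\theta\in(0,1)$, depending only on $n,m,d$, with the following property. Fix $D\ge2N_0$ and an open ball $\mathcal B\subset\mathcal P_D$. Every $g_0\in\mathcal B$ outside a definable set of codimension greater than $m$ has a neighborhood $\mathcal N$ and a number $\delta_0>0$ such that, for $g\in\mathcal N$, $t\in T$ and $\delta<\delta_0$, the payoff $g(t)$ does not have $N_0+1$ actions that are $\delta$-optimal and pairwise at least $\delta^\theta$ apart.*

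*Proof.* Let $E_\delta$ be the definable set of $g\in\mathcal B$ that have such actions for some $t$. Take a $\delta$-net of $T$, and a grid of mesh $\delta^{3\theta N_0}$ on $Q$.

Suppose that $g$ is within $\delta$ of $E_\delta$, and that $\delta$ is small. Then there are a net point $t$ and closed grid cells $Q_0,\dots,Q_{N_0}$ meeting $A$ such that:

- their centers $c_l$ are pairwise at least $\delta^\theta/2$ apart;
- the numbers $v_l(g)=\max_{A\cap Q_l}g(t)$ differ by $O(\delta)$.

Fix the net point and the cells, and put $q_i(a)=\prod_{l\ne i}|a-c_l|^2$. We have $q_i(c_i)\gtrsim\delta^{2\theta N_0}$ and $q_i(c_l)=0$ for $l\ne i$, while $q_i$ varies by $O(\delta^{3\theta N_0})$ on each cell.

Consider $g+\sum_{i=1}^{N_0}z_iq_i$. Given $z\neq z'$, choose $i$ to maximize $|z_i-z_i'|$. Passing from $z$ to $z'$ changes $v_i-v_0$ by $\gtrsim\delta^{2\theta N_0}|z_i-z_i'|$ in modulus. So the $z$ for which all the $v_l$ differ by $O(\delta)$ form a set of diameter $O(\delta^{1-2\theta N_0})$.

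Average over $z\in[-1,1]^{N_0}$, and sum over net points and cells. The $\delta$-neighborhood of $E_\delta$ has measure
$$\lesssim\delta^{-n}\,\delta^{-3\theta N_0d(N_0+1)}\,\delta^{N_0(1-2\theta N_0)} .$$
The exponent exceeds $m$ when $\theta$ is small. Apply Lemma 1. ∎

### 6.3 Proof of Proposition 1

For $x\in\mathbb R^N$, put $F(x)=\max_{a\in A}x(a)$. This function is Lipschitz and semialgebraic. Given a ball $\mathcal B\subset\mathcal P_D$, take a cube in $\mathbb R^N$ that contains the unit neighborhood of every $g(t)$ with $g\in\mathcal B$, $t\in T$. Let $\tilde F$ equal $F$ on this cube and zero elsewhere.

Let $\vartheta$ be a Schwartz function whose Fourier transform equals $1$ on the unit ball and vanishes outside the ball of radius $2$. Put $\vartheta_h=h^{-N}\vartheta(\cdot/h)$ and $F_h=\tilde F*(\vartheta_h-\vartheta_{2h})$. At all the points $g(t)$, and for $h,h_1\le1$,
$$|F_h|\lesssim h,\qquad F=\tilde F*\vartheta_{2h_1}+\sum_{l\ge0}F_{2^{-l}h_1}. \tag{7}$$

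**Lemma 8.** *Given $D$, $\mathcal B$, $\sigma>0$ and $0<\varepsilon<1/2$, one can choose $\mathcal C$ so that*
$$\Big|\int_T\beta(t)F_h(g(t))\,dt\Big|\lesssim h\,b(g,Ch^{1/2-\varepsilon})+h^{1+\sigma}$$
*for all $g\in\mathcal B$, all small $h$, and all smooth $\beta$ with $|\partial^\alpha\beta|\le C_\alpha h^{-|\alpha|/2}$.*

*Proof.* Choose an integer $R$ with $\varepsilon(R-1)\ge N+n+1+\sigma$. Apply the triangulation theorem to $F$ on the cube. Parametrize each $N$-simplex by a polynomial map from $[0,1]^N$ that is a diffeomorphism on the interior. This gives finitely many semialgebraic maps $\varphi$, with $\varphi$ and $F\circ\varphi$ of class $C^R$, such that
$$\int\tilde Ff\,dx=\sum_\varphi\pm\int_{[0,1]^N}(f\circ\varphi)(F\circ\varphi)\det D\varphi\,dy \tag{8}$$
for every continuous $f$. Let $\mathcal C$ consist of the restrictions of these maps to all faces.

Put $\delta=h^{1/2-\varepsilon}$. Split $\beta$ into $O(h^{-n/2})$ pieces $\beta_\iota$ by a partition of unity on $T$ at scale $h^{1/2}$. Call a piece *bad* if its support comes within $\delta$ of some $S_\Theta(g,C_1\delta)$, where $C_1$ is a large constant. Each point of such a support is within $2\delta$ of $\Theta$ and projects into $S_\Theta(g,C\delta)$. By (7), the bad pieces contribute $O(h\,b(g,C\delta))$.

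Consider any other piece. Take a smooth cutoff $\chi$ on $\mathbb R^N$, supported in a ball of radius $O(h^{1/2})$ and with the corresponding derivative bounds, that equals $1$ on the $h^{1/2}$-neighborhood of $g(\operatorname{supp}\beta_\iota)$. Since $\vartheta$ decays rapidly, replacing $\tilde F$ by $\chi\tilde F$ causes an error smaller than any power of $h$. By Fourier inversion, the remaining contribution is at most a constant times
$$h^{-N}\int_{1/2\le|\omega|\le2}\Big|\int\chi\tilde F\exp(-\mathrm i\omega\cdot x/h)\,dx\Big|\ \Big|\int_T\beta_\iota\exp(\mathrm i\omega\cdot g/h)\,dt\Big|\,d\omega .$$

We claim that, for each $\omega$, Lemma 4 applies either to the second inner integral, or to every term in the expansion (8) of the first. Otherwise there are:

- a face $\Theta$ and a point $t\in\Theta$ within $\delta$ of $\operatorname{supp}\beta_\iota$, with $|D(g|_\Theta)(t)^\top\omega|\le\delta$;
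- a map $\varphi\in\mathcal C$ and a point $y$ such that $\varphi(y)$ is within $O(\delta)$ of $\operatorname{supp}\chi$, with $|D\varphi(y)^\top\omega|\le\delta$.

Then $|\varphi(y)-g(t)|\lesssim\delta$. Normalizing $\omega$ gives $t\in S_\Theta(g,C_1\delta)$, so the piece would be bad.

Each piece that is not bad therefore contributes $O(h^{\varepsilon(R-1)-N})$. The sum over these pieces is $O(h^{1+\sigma})$. ∎

*Proof of Proposition 1.* The constants are chosen in the following order.

1. Take $\sigma,D_0$ from Lemma 6 and $N_0,\theta$ from Lemma 7.
2. Take a noninteger $s'\in(s,\sigma/2)$, and $\varepsilon\in(0,1/3)$ with
$$(1-\varepsilon)\big(1+\sigma(\tfrac12-\varepsilon)\big)-n\varepsilon\ge1+s'. \tag{9}$$
3. Take an even $J$ with $\varepsilon\theta J\ge1+\sigma$, and take $K$ from Lemma 3 with $M=N_0+1$.
4. Take any $D\ge\max\{D_0,(N_0+1)J\}$, any open ball $\mathcal B\subset\mathcal P_D$, and $\mathcal C$ from Lemma 8.

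Let $g_0\in\mathcal B$ lie outside the exceptional sets of Lemmas 6 and 7, and let $\mathcal N\subseteq\mathcal B$ and $\delta_0$ serve for both. Countably many balls cover $\mathcal P_D$, so it suffices to show that $g_0$ is $s$-regular. Below, $u$ ranges over a small ball about $g_0$ in $\mathcal U_K$.

*Step 1. The conclusion of Lemma 7 holds for $u$.*

Suppose that $a_0,\dots,a_{N_0}$ violate it at $t$. Apply Lemma 3 at the points $(t,a_l)$, and put $g=g_0+(u-g_0)^\flat\in\mathcal N$. Then $g\le u$, with equality at these points. So the $a_l$ are also $\delta$-optimal for $g(t)$, contrary to Lemma 7.

*Step 2. For $\|w\|_{C^K}\le1$ and small $h$,*
$$\Big|\sum_{i=0}^J(-1)^i\binom JiV(u+ihw)\Big|\lesssim h^{1+s'}, \tag{10}$$
*uniformly in $u$ and $w$.*

Take a smooth partition of unity on $T$ at scale $h^\varepsilon$, with $O(h^{-n\varepsilon})$ members. Fix a member $\beta$ and a point $t_0$ of its support. If $t\in\operatorname{supp}\beta$ and $0\le i\le J$, then every maximizer of $(u+ihw)(t,\cdot)$ is $Ch^\varepsilon$-optimal for $u(t_0,\cdot)$. By Step 1, all these maximizers lie within $O(h^{\varepsilon\theta})$ of a set of at most $N_0$ points $a_l$.

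Apply Lemma 3 at the points $(t_0,a_l)$, and put
$$g_i=g_0+(u-g_0)^\flat+ihw^\flat\in\mathcal N\qquad(1\le i\le J),$$
with the same formula understood for the term $i=0$ in the sums below. Each of these polynomials lies below $u+ihw$, and is within $O(h^{\varepsilon\theta J})$ of it at the maximizers just described. Hence, on $\operatorname{supp}\beta$,
$$\max_{a\in A}(u+ihw)(t,a)=F(g_i(t))+O(h^{1+\sigma}).$$

Now use (7) with $h_1=h^{1-\varepsilon}$. The derivatives of order $J$ of $\tilde F*\vartheta_{2h_1}$ are $O(h_1^{-J})$. Its $J$th difference along the $g_i$ is therefore $O(h^{\varepsilon J})=O(h^{1+\sigma})$.

Since $\varepsilon<1/3$, Lemma 8 applies to $\beta$ at every scale $2^{-l}h_1$. Together with Lemma 6, it gives
$$\sum_{l\ge0}\Big|\int_T\beta\,F_{2^{-l}h_1}(g_i)\Big|\lesssim h_1^{1+\sigma(1/2-\varepsilon)} .$$
Summing over the partition and using (9) proves (10).

*Step 3. Differentiability.*

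Restrict $V$ to the slices $z\mapsto u+\sum_lz_lw_l$, with $\lfloor s'\rfloor+2$ directions $w_l$ of norm at most $1$. A bounded continuous function whose $J$th differences with step $y$ are $O(|y|^{1+s'})$, where $J>1+s'$, is locally $C^{1+s'}$, with bounds that depend only on these data [21]. By (10), the restrictions have uniformly bounded $C^{1+s'}$ norms on a fixed small ball.

The directional derivatives of $V$ up to order $\lfloor s'\rfloor+1$ therefore exist and are bounded multilinear forms. They are continuous in operator norm, and the highest is Hölder of exponent $s'-\lfloor s'\rfloor$. Thus $V$ is of Fréchet class $C^{1+s'}$ near $g_0$. ∎

### 6.4 Proof of the sufficiency parts of Theorems 1 and 2

**The lower bounds in Theorem 1.** Let $(m,s)$ satisfy a hypothesis of Proposition 1. Consider the families for which every $u_p$ is $s$-regular. They are $s$-smoothing by (1), and they form an open set because $P$ is compact.

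For density, start with a polynomial family $u$ and take $D$ large. If $E\subset\mathcal P_D$ is definable of codimension greater than $m$, then $\{g-u_p:g\in E,\ p\in P\}$ is null. So, for almost every $v\in\mathcal P_D$, all the payoffs $u_p+v$ are $s$-regular. Hence $r(n,m)\ge s$.

Hypothesis (a) gives the lower bound in (A1). For (A2) there are two cases.

If $k\le n/16$, then $j\ge8k$, and
$$\binom{j+2k}{2k}\ge\prod_{l=1}^k\Big(1+\frac j{2l}\Big)^2\ge\prod_{l=1}^k\Big(1+\frac{2j}l\Big)\ge\binom{n+k}k\ge m .$$
Hypothesis (b), with $\kappa=2k$, gives $r(n,m)\ge n/(64k)$.

If $k>n/16$, then $m\le\binom{n+k}{n}\le(47k/n)^n$. Hypothesis (c), with $\kappa=\lfloor141k/n\rfloor$, gives $r(n,m)\ge n/(2256k)$.

**Property (B1).** Let $Q=[0,1]^\ell$ and $A=\{a\ge0:\sum a_i\le1\}$, and put
$$u_p(t,a)=u\big(t,W(t)a_1/p_1,\dots,W(t)a_\ell/p_\ell\big).$$
The condition that every $u_p$ be $r$-regular is open in $u$. Under it, mean demand for good $i$ is the $C^r$ function $p_i^{-1}\int W(t)a_i\,d\nu_{u_p}$.

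Utilities of the form $u(t,x)=v(t,x/W(t))$, with $v$ a polynomial, are dense. For these, $u_p=S_pv$, where $S_p$ is a linear automorphism of $\mathcal P_D$ that is rational in $p$. If $E$ is definable of codimension greater than $\ell$, then $\bigcup_pS_p^{-1}E$ is null. So it suffices to verify a hypothesis of Proposition 1 for $(m,s)=(\ell,r)$.

If $n\ge\ell+2r$, then (a) holds. Under the other assumption, put $\kappa=\lceil\log\ell/\log(16r+1)\rceil$. Then $j\ge16r\kappa$ and $\binom{j+\kappa}{\kappa}\ge(1+16r)^\kappa\ge\ell$, so (b) holds. ∎

### 6.5 Proof of the necessity parts of Theorems 1 and 2

Let $t^\circ$ be the center of $T$, let $k\ge2$ be even, and put
$$\Gamma_0(t,\pi)=|t-t^\circ|^k+\sum_{|\alpha|<k}\pi_\alpha(t-t^\circ)^\alpha .$$
There are $\binom{n+k-1}{n}$ parameters $\pi_\alpha$, ranging over a small box about zero. When $k=2$, we may instead keep only $\pi_0$. Let $e_0$ be the unit vector of the coordinate $\pi_0$.

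**Lemma 9.** *If $\Gamma$ is sufficiently close in $C^\infty$ to a fixed positive multiple of $\Gamma_0$, then there is $\pi^*$ near zero with the following property. For small $|\rho|$, the number $\lambda\{t:\Gamma(t,\pi^*-\rho e_0)<0\}$ is zero if $\rho\le0$, and is comparable to $\rho^{n/k}$ if $\rho>0$.*

*Proof.* The map that sends $\pi$ to the Taylor coefficients of $\Gamma(\cdot,\pi)$ at $t^\circ$ of degree less than $k$ is $C^1$-close to a multiple of the identity. It therefore has a zero $\pi^*$ near the origin. Taylor's formula shows that $\Gamma(t,\pi^*)$ is comparable to $|t-t^\circ|^k$ on $T$. Also, $\partial\Gamma/\partial\pi_0$ is comparable to $1$. The claim follows.

If $k=2$ and only $\pi_0$ is kept, then $\Gamma(\cdot,\pi_0)$ is uniformly convex with an interior minimum. Choose $\pi^*$ to make the minimum zero, and use the minimizer in place of $t^\circ$. ∎

A function of $\rho$ with this behavior is not $C^s$ for any $s>n/k$. Nor is it $C^r$ for any integer $r\ge n/k$.

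**The upper bounds in Theorem 1.** Choose distinct $a^1,a^2\in A$ near which $A$ is a smooth manifold, possibly of dimension zero. Let $\zeta$ be smooth, equal to $1$ near $a^1$ and to $0$ near $a^2$. Suppose that $m$ is at least the number of parameters in $\Gamma_0$, and use some centered coordinates of $P$ as $\pi$. For small $\eta>0$, consider
$$u_p(t,a)=-|a-a^1|^2|a-a^2|^2+\eta\,\zeta(a)\Gamma_0(t,\pi).$$

In every nearby family, the only possible best responses are two nondegenerate local maximizers, near $a^1$ and $a^2$. Fix the unused coordinates of $p$. By the implicit function theorem, the difference $\Gamma$ of the two local maximum values is $C^\infty$-close to $\eta\Gamma_0$.

If best responses are almost everywhere unique, then $\int(1-\zeta)\,d\nu_{u_p}=\lambda\{\Gamma<0\}$. By Lemma 9, no nearby family is $s$-smoothing for any $s>n/k$.

Taking $k=2$ and one parameter proves the upper bound in (A1). This also covers (A2) when the integer $k$ of Theorem 1 equals $1$. Otherwise, use the largest even $k'\le k$ in the construction. Then $\binom{n+k'-1}{n}<m$ and $n/k'\le3n/(2k)$.

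**Property (B2).** Fix $p^\circ$ in the interior of $P$, and write $z_i=p_i^\circ x_i/W(t)$ and $z'=(z_1,\dots,z_{\ell-1})$. Label $\binom{n+k-1}{n}$ of the first $\ell-1$ goods by the multi-indices $|\alpha|<k$.

Take a point $y^\circ$ in the open simplex $\{z'\gg0:\sum z_i'<1\}$. Obtain $y(t)$ from $y^\circ$ by adding $\eta(t-t^\circ)^\alpha$ to coordinate $\alpha$, with $\eta>0$ so small that $y(t)$ stays in this simplex. The two points always differ by $\eta$ in the coordinate $\alpha=0$.

Choose a smooth $\Xi(t,z')$ that is negative except at $y^\circ$ and $y(t)$, and that near each of them equals $-\frac12$ times the squared distance to it. Put
$$u=\sum_{i=1}^\ell z_i+\eta_1\big(\Xi(t,z')+\eta_2|t-t^\circ|^k\,e_0\cdot z'\big).$$
For small $\eta_1>0$ and $0<\eta_2\le1$, this utility and all nearby ones have positive marginal utilities, so budgets are exhausted.

Use the prices $p_\alpha=p_\alpha^\circ(1-\eta_1\eta_2\pi_\alpha)$, and leave the other prices at $p^\circ$. On the budget hyperplane,
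$$u=1+\eta_1\big(\Xi+\xi\cdot z'\big),\qquad\xi=\eta_2\big(\pi+|t-t^\circ|^ke_0\big).$$
For small $\eta_2$, the only possible demands are the nondegenerate local maximizers $y(t)+\xi$ and $y^\circ+\xi$. Their values differ by
$$\eta_1\,\xi\cdot(y(t)-y^\circ)=\eta\eta_1\eta_2\,\Gamma_0(t,\pi).$$

For nearby utilities, both maximizers persist and are smooth in $(t,\pi)$, and the difference $\Gamma$ of their values is as in Lemma 9. Their consumptions of the good $\alpha=0$ differ by a positive amount bounded away from zero. So, if mean demand is single valued, its coordinate for this good is a smooth function minus a function comparable to $\lambda\{\Gamma<0\}$. Since $r\ge n/k$, it is not $C^r$. ∎

## 7 Proof of Theorem 3

Call a game *polynomial* if $G(\mu)=H(\int\psi\,d\mu)$ for some $m,D$ and some polynomial maps $\psi\colon Q\to\mathbb R^m$ and $H\colon\mathbb R^m\to\mathcal P_D$.

*Step 1. Polynomial games are dense.*

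Let $(\psi_\alpha)$ be the Bernstein basis on $Q$ of degree $l$ in each variable. Let $\Pi_l\mu$ be the probability measure with mass $\int\psi_\alpha\,d\mu$ at $\alpha/l$. Then $\Pi_l\mu\to\mu$ uniformly in $\mu$.

The derivative of the game $G\circ\Pi_l$ is obtained by applying the Bernstein operator in $a'$ to $G'(\Pi_l\mu)$. Bernstein operators converge to the identity in $C^\infty$ [15], and the convergence is uniform on compact sets of functions. Hence $G\circ\Pi_l\to G$.

The game $G\circ\Pi_l$ is a $C^1$ function, with values in $\mathcal U$, of the point $p=(\int\psi_\alpha\,d\mu)_{\alpha\ne0}$ of a simplex. Approximate it by a polynomial in $(p,t,a)$, together with its derivatives of order at most one in $p$ and of any prescribed order in $(t,a)$. This proves the claim.

*Step 2. Given a polynomial game and a sufficiently large $D$, for almost every $v\in\mathcal P_D$ the game $G_v(\mu)=v+H(\int\psi\,d\mu)$ has a finite odd number of equilibria.*

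Hypothesis (c) holds for the given $m$ and some $s_0>0$. As in Section 6.4, for almost every $v$ the payoff $v+H(p)$ is $s_0$-regular for all $p\in\mathbb R^m$.

Let $\mathcal P^\circ$ be the set of $g\in\mathcal P_D$ whose best response is almost everywhere unique. It is semialgebraic, because a semialgebraic subset of $T$ is null exactly when its interior is empty. By the integration theorem, the maps
$$\Phi(g)=\int\psi\,d\nu_g,\qquad\Psi(g)=g-H(\Phi(g))$$
are definable on $\mathcal P^\circ$. They are $C^1$ on the open set $\mathcal O$ of $1$-regular polynomials.

By Proposition 1 with $m=0$ and $s=1$, the set $\mathcal P^\circ\setminus\mathcal O$ is covered by countably many definable sets of positive codimension. Its image under $\Psi$ is therefore null. By Sard's theorem in equal dimensions, the critical values of $\Psi|_{\mathcal O}$ also form a null set. Take $v$ outside all these null sets.

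The map $\Lambda(p)=\Phi(v+H(p))$ is continuous and bounded on $\mathbb R^m$. Its fixed points correspond bijectively to the equilibria of $G_v$. At a fixed point $p$, the payoff $g=v+H(p)$ satisfies $\Psi(g)=v$. Hence $g\in\mathcal O$, and
$$\det\big(I-D\Lambda(p)\big)=\det\big(I-DH(p)D\Phi(g)\big)\ne0. \tag{11}$$
The fixed points thus form a compact discrete set, and each has index $\pm1$. The indices sum to $1$ because $\Lambda$ is bounded. So the number of fixed points is finite and odd.

*Step 3. Every game near $G_v$ has the same number of equilibria, each with almost everywhere unique best responses.*

Let $g_1,\dots,g_q$ be the equilibrium payoffs of $G_v$. They are distinct and $1$-regular. Choose $K$ such that $V$ is $C^2$ near each of them in $\mathcal U_K$, and take small disjoint closed balls $O_i\subset\mathcal U_K$ centered at the $g_i$. By (1), the action marginal $\mu_u$ of $\nu_u$ is a $C^1$ Lipschitz map from $O_i$ to $C^K(Q)^*$.

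For a game $G$, put $\Psi_G(u)=u-G(\mu_u)$. The zeros of $\Psi_G$ in $O_i$ correspond bijectively to the equilibria of $G$ whose payoff lies in $O_i$. In these equilibria, best responses are almost everywhere unique.

The map $\Psi_{G_v}$ is $C^1$. Its derivative at $g_i$ is $I-DH\,D\Phi$, which is invertible on $\mathcal U_K$ because $I-D\Phi\,DH$ is invertible on $\mathbb R^m$ by (11). By (2), as $G\to G_v$, the difference $\Psi_G-\Psi_{G_v}$ tends to zero on $O_i$, both uniformly and in Lipschitz constant. After shrinking the balls, the contraction principle shows that $\Psi_G$ has exactly one zero in each $O_i$ for all $G$ near $G_v$.

It remains to exclude other equilibria. Suppose that $G^l\to G_v$, and that $G^l$ has an equilibrium $\nu^l$, with action marginal $\mu^l$, such that $G^l(\mu^l)\notin\bigcup_iO_i$. Pass to a subsequence along which $\nu^l$ converges weakly to some $\nu$, with action marginal $\mu$. The equilibrium condition
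$$\int G^l(\mu^l)\,d\nu^l=V\big(G^l(\mu^l)\big)$$
passes to the limit, so $\nu$ is an equilibrium of $G_v$. Then $G^l(\mu^l)\to G_v(\mu)\in\{g_1,\dots,g_q\}$ in $\mathcal U_K$, which is a contradiction.

The union of the neighborhoods found in Step 3 is open, and it is dense by Steps 1 and 2. ∎

## References

[1] A. Araujo and A. Mas-Colell, Notes on the smoothing of aggregate demand, *J. Math. Econom.* 5 (1978), 113–127.

[2] V. I. Arnold, S. M. Gusein-Zade and A. N. Varchenko, *Singularities of Differentiable Maps*, Vol. II, Birkhäuser, 1988.

[3] A. Blanchet and G. Carlier, Remarks on existence and uniqueness of Cournot–Nash equilibria in the non-potential case, arXiv:1405.1354.

[4] G. Comte, J.-M. Lion and J.-P. Rolin, Nature log-analytique du volume des sous-analytiques, *Illinois J. Math.* 44 (2000), 884–888.

[5] A. Córdoba and C. Fefferman, Wave packets and Fourier integral operators, *Comm. Partial Differential Equations* 3 (1978), 979–1005.

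[6] G. Debreu, Smooth preferences, *Econometrica* 40 (1972), 603–615.

[7] T. de Fernex, L. Ein and M. Mustaţă, Multiplicities and log canonical threshold, *J. Algebraic Geom.* 13 (2004), 603–615.

[8] E. Dierker, H. Dierker and W. Trockel, Continuous mean demand functions derived from non-convex preferences, *J. Math. Econom.* 7 (1980), 27–33.

[9] E. Dierker, H. Dierker and W. Trockel, Price-dispersed preferences and $C^1$ mean demand, *J. Math. Econom.* 13 (1984), 11–42.

[10] L. van den Dries and C. Miller, Geometric categories and o-minimal structures, *Duke Math. J.* 84 (1996), 497–540.

[11] W. He and Y. Sun, The necessity of nowhere equivalence, arXiv:1307.7168.

[12] W. He, X. Sun and Y. Sun, Modeling infinitely many agents, *Theoretical Economics* 12 (2017), 771–815.

[13] W. He, Y. Sun, B. Wu and N. C. Yannelis, Large economies with social types, arXiv:2611.30620.

[14] H. J. Keisler and Y. Sun, Why saturated probability spaces are necessary, *Adv. Math.* 221 (2009), 1584–1607.

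[15] G. G. Lorentz, *Bernstein Polynomials*, 2nd ed., Chelsea, 1986.

[16] A. Mas-Colell, Regular, nonconvex economies, *Econometrica* 45 (1977), 1387–1407.

[17] W. Pawłucki, Strict $C^p$-triangulations – a new approach to desingularization, *J. Eur. Math. Soc.* 26 (2024), 3863–3909.

[18] K. P. Rath, Y. Sun and S. Yamashige, The nonexistence of symmetric equilibria in anonymous games with compact action spaces, *J. Math. Econom.* 24 (1995).

[19] D. Sondermann, Smoothing demand by aggregation, *J. Math. Econom.* 2 (1975), 201–223.

[20] Y. Sun, Distributional properties of correspondences on Loeb spaces, *J. Funct. Anal.* 139 (1996), 68–93.

[21] H. Triebel, *Theory of Function Spaces*, Birkhäuser, 1983.

[22] R. Wilson, Computing equilibria of $N$-person games, *SIAM J. Appl. Math.* 21 (1971), 80–87.

[23] Y. Yomdin and G. Comte, *Tame Geometry with Application in Smooth Analysis*, Lecture Notes in Math. 1834, Springer, 2004.
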